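\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title[Formal expansions beyond singularities]
{Validity of formal expansions for competition-diffusion systems beyond singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35K57, 35B25; Secondary 35K40, 35B53, 53E10}
\keywords{Singular perturbation, front profile, competition-diffusion,
level set flow, Liouville type theorem}

\begin{abstract}
We study a bistable Lotka--Volterra competition-diffusion system whose interfaces move by mean curvature as a parameter $\ep$ tends to zero. The formal expansion predicts a single transition layer with the profile of the standing wave. This was known only as long as the limit interface stays smooth. We prove that the prediction is correct for all time, locally uniformly outside the singular set of the generalized mean curvature flow. The result holds in every dimension, for almost every member of any family of parallel initial interfaces, and for every strictly mean convex one. The initial data need not be well prepared.

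The proof uses no energy for the system. It rests on a Liouville type theorem for cooperation-diffusion systems in which the width of the layer is controlled only over a half-space. This theorem makes the predicted profile spread along the regular part of the limit flow. We then show that, for almost every initial interface, each regular point can be reached from small times without meeting a singularity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a smooth bounded convex domain. This paper concerns the limit $\ep\to0$ in the Lotka--Volterra system
\begin{equation}\label{eq:LV}
\left\{
\begin{array}{ll}
u_t=D_1\Delta u+\ep^{-2}(R_1-a_1u-b_1v)u,&x\in\Omega,\ t>0,\\[3pt]
v_t=D_2\Delta v+\ep^{-2}(R_2-a_2u-b_2v)v,&x\in\Omega,\ t>0,\\[3pt]
\partial_nu=\partial_nv=0,&x\in\partial\Omega,\ t>0,\\[3pt]
u(x,0)=u_0(x),\ v(x,0)=v_0(x),&x\in\Omega.
\end{array}
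\right.
\end{equation}
All coefficients are positive constants, and the competition is strong:
\begin{equation}\label{eq:strong}
\frac{a_1}{a_2}<\frac{R_1}{R_2}<\frac{b_1}{b_2}.
\end{equation}
The kinetic system then has the stable equilibria $(R_1/a_1,0)$ and $(0,R_2/b_2)$. In the open quadrant their basins $\Delta_+$ and $\Delta_-$ are separated by a smooth increasing curve $S$, the stable manifold of a saddle.

For small $\ep$ the species segregate quickly, and the layer between their territories moves by mean curvature \cite{EY,HKMN}. The formal expansion also says that the cross section of this layer is a one-dimensional standing wave. For general initial data this was proved by Alfaro and Matano \cite{AM} for the Allen--Cahn equation. Mori \cite{M} proved it for \eqref{eq:LV}, and allowed variable coefficients. Both proofs locate the layer up to $O(\ep)$ and then apply a Liouville type theorem for solutions lying between two planar waves \cite{BH,M}. Both stop before the first singularity of the limit flow, for instance before a territory splits in two.

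For the scalar equation much is known past singularities. Solutions converge to the level set flow \cite{ESS,BS}, with error estimates in some cases \cite{NV}, and their energy measures converge to a Brakke flow \cite{I1}. These results locate the layer without determining its profile: three layers at small mutual distance $\gg\ep|\log\ep|$ give the same limit phases as a single one. Nguyen and Wang \cite{NW} obtain regularity of the layer under the hypothesis that the energy density is close to one. For \eqref{eq:LV} no such energy is available, and we know of no result on the profile after the first singularity. Our aim is to prove the validity of the expansion for all time.

\medskip\noindent
{\bf Assumption 1.} There is a solution $(\phi_1,\phi_2)$ of
\[
D_1\phi_1''+(R_1-a_1\phi_1-b_1\phi_2)\phi_1=0,\qquad
D_2\phi_2''+(R_2-a_2\phi_1-b_2\phi_2)\phi_2=0
\]
on $\R$, with $\phi_1'>0>\phi_2'$, which tends to $(0,R_2/b_2)$ at $-\infty$ and to $(R_1/a_1,0)$ at $+\infty$.
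\medskip

A monotone traveling wave always exists under \eqref{eq:strong}; see \cite{K}. Assumption 1, which is also made in \cite{HKMN,M}, says that its speed is zero. The corresponding parameters are described in \cite{MXZ}. The wave crosses $S$ once, transversally, and we place the crossing at $0$. The limit motion is mean curvature flow with a constant mobility, given by \eqref{eq:mobility} below. We dilate $x$ so that the mobility equals $1$.

Let $\Sigma\subset\Omega$ be a smooth closed connected hypersurface, with signed distance $d_\Sigma$ positive inside. Fix a small $s_0>0$ and put $w_0=\chi(d_\Sigma)$. Here $\chi$ is smooth, $0\le\chi'\le1$, $\chi(s)=s$ for $|s|\le s_0$, and $\chi'(s)=0$ for $|s|\ge2s_0$. Let $w$ be the viscosity solution \cite{CGG,ES} of
\begin{equation}\label{eq:levelset}
w_t=|\nabla w|\operatorname{div}\frac{\nabla w}{|\nabla w|}\quad\text{in }\R^N\times(0,\infty),\qquad w(\cdot,0)=w_0 .
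\end{equation}
It is Lipschitz, $|\nabla w|\le1$, and it is constant outside a compact subset of $\Omega\times[0,\infty)$. For $|s|<s_0$, the generalized flow of the parallel hypersurface $\Sigma^s=\{d_\Sigma=s\}$ is
\[
\Gamma^s=\{(x,t)\mid w(x,t)=s\},\qquad \Gamma^s(t)=\{x\mid w(x,t)=s\}.
\]
A point of $\Gamma^s$ with $t>0$ is \emph{regular} if, in a space-time neighborhood and after a rotation of $\R^N$, the function $w-s$ has the sign of $x_N-f(x',t)$ for some smooth $f$. The regular points form the set $\Reg^s$. The other points of $\Gamma^s$ with $t>0$ form $\Sing^s$, which is closed in $\{t>0\}$. On $\Reg^s$ we denote by $\nu$ the unit normal of $\Gamma^s(t)$ pointing into $\{w>s\}$.

\medskip\noindent
{\bf Assumption 2.} The functions $u_0,v_0$ are smooth on $\overline\Omega$ and independent of $\ep$, with $0<u_0\le R_1/a_1$ and $0<v_0\le R_2/b_2$. The pair $(u_0,v_0)$ lies in $\Delta_+$ inside $\Sigma^s$ and in $\Delta_-$ outside. For some $A_0>0$,
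\[
\dist\big((u_0(x),v_0(x)),S\big)\ge A_0\dist(x,\Sigma^s),\qquad x\in\Omega.
\]

Let $(u^\ep,v^\ep)$ solve \eqref{eq:LV}, and let $\Gamma_\ep(t)=\{x\mid(u^\ep,v^\ep)(x,t)\in S\}$. We write $d^\ep(\cdot,t)$ for the signed distance to $\Gamma_\ep(t)$. It is positive where $(u^\ep,v^\ep)\in\Delta_+$, and infinite if $\Gamma_\ep(t)$ is empty.

\begin{theorem}\label{th:main}
There is a set $\mathcal S\subset(-s_0,s_0)$ of full measure, depending only on $\Sigma$, which contains $0$ whenever $\Sigma$ has positive mean curvature, with the following property. Let $s\in\mathcal S$, and let Assumptions 1 and 2 hold.
\begin{enumerate}
\item[(i)] For every compact set $K\subset(\Omega\times(0,\infty))\setminus\Sing^s$,
\[
\lim_{\ep\to0}\ \sup_K\Big\{\Big|u^\ep-\phi_1\Big(\frac{d^\ep}\ep\Big)\Big|
+\Big|v^\ep-\phi_2\Big(\frac{d^\ep}\ep\Big)\Big|\Big\}=0 .
\]
\item[(ii)] Every point of $\Reg^s$ has a neighborhood in which, for small $\ep$, the set $\Gamma_\ep(t)$ is the normal graph over $\Gamma^s(t)$ of a single smooth function $\eta^\ep(\cdot,t)$. In this neighborhood $\nabla_{\Gamma^s(t)}\eta^\ep\to0$ uniformly, and $|\eta^\ep|\le\ep^\beta$ for a constant $\beta>0$.
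\end{enumerate}
Moreover, for almost every $s$, the set $\Sing^s$ is null for the measure $\mathcal H^{N-1}\otimes dt$.
\end{theorem}

Nothing is assumed about the type or number of singularities, and no subsequence is extracted. Some condition on the initial interface is natural, because the level set flow can fatten. We make no claim at the singular points themselves and, unlike \cite{M}, we treat only constant coefficients. The proof also applies to $m$-species cooperation-diffusion systems and to the Allen--Cahn equation (Remark \ref{rm:general}).

We do not try to carry the $O(\ep)$ estimate through singularities. We prove only an $O(\ep^\beta)$ estimate, which leaves room for many layers. The main point is that the region with a single layer cannot have an edge. A blow-up at such an edge would be an ancient solution with sublinear interface and with a thin layer over a half-space, and we prove that such solutions are planar. This plays the role of Brakke's expanding holes lemma \cite{B}. Consequently the expansion is valid at every point that can be reached from small times along a path of regular points. To find these paths we apply Andrews' noncollapsing estimate \cite{A,ALM} to the Evans--Spruck approximation of \eqref{eq:levelset}, and use a blow-up in the spirit of Haslhofer and Kleiner \cite{HK}. The last assertion of the theorem is a by-product; results of that kind go back to \cite{B,ES4,I2}.

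Section \ref{sc:L} states the Liouville type theorems. In Section \ref{sc:main} we state four lemmas, deduce Theorem \ref{th:main}, and then prove the lemmas. Section \ref{sc:proofL} proves the results of Section \ref{sc:L}, independently of Section \ref{sc:main}.

\section{Liouville type theorems for ancient solutions of a parabolic system}\label{sc:L}

\subsection{Cooperation-diffusion systems}
For vectors in $\R^m$, $\le$ and $\ll$ denote the weak and the strict inequality in every component. Let $p^-\ll p^+$ and $Q=[p^-,p^+]$. We consider solutions with values in $Q$ of
\begin{equation}\label{eq:sys}
U_t=D\Delta U+F(U),
\end{equation}
where $D$ is a positive diagonal matrix and $F:\R^m\to\R^m$ is smooth. We assume:
\begin{enumerate}
\item[(H1)] $\partial_jF_i\ge0$ in $Q$ for $i\ne j$, and $F'(U)$ is irreducible in the interior of $Q$.
\item[(H2)] $F(p^\pm)=0$, and $F'(p^\pm)\zeta^\pm\ll0$ for some vectors $\zeta^\pm\gg0$.
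\item[(H3)] There is $\Phi$ with $D\Phi''+F(\Phi)=0$, $\Phi'\gg0$ and $\Phi(\pm\infty)=p^\pm$.
\end{enumerate}
These hypotheses are invariant under $U\mapsto-U$, so every statement about $p^+$ has a counterpart for $p^-$.

We recall the linear theory of monotone waves \cite[Chapter 4]{VVV}. The convergence in (H3) is exponential, with all derivatives. The operator $\mathcal L=D\partial_z^2+F'(\Phi)$ is Fredholm of index zero from $H^2(\R)$ to $L^2(\R)$. Its kernel is spanned by $\Phi'$, and that of its adjoint by some $\Psi\gg0$. The mobility is
\begin{equation}\label{eq:mobility}
\int_\R\Psi\cdot D\Phi'\,dz\Big/\int_\R\Psi\cdot\Phi'\,dz ,
\end{equation}
and we normalize it to be $1$. Then the equation
\begin{equation}\label{eq:corrector}
\mathcal L\Theta=(D-I)\Phi'
\end{equation}
has a solution $\Theta$ that decays exponentially together with its derivatives.

Let $\mu>0$ be a small constant, depending only on $N$ and the system, to be fixed in Section \ref{ss:mv}. Define the two \emph{phases}
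\[
P^\pm=\{U\in Q\mid \pm(U-p^\pm)\ge-\mu^2\zeta^\pm\}.
\]
We say that $U$ is \emph{strictly} in $P^\pm$ if the inequality is strict in every component. Since $\mu$ is small, $F'\zeta^\pm\ll0$ on $P^\pm$, and $U\ll V$ whenever $U\in P^-$ and $V\in P^+$. Fix $L_0\ge2$ larger than the length of the interval $\{z\mid\Phi(z)\notin P^+\cup P^-\}$.

A point $(x,t)$ is a \emph{layer point} of $U$ if $U(x,t)\notin P^+\cup P^-$. It is \emph{$(\lambda,L)$-thin} if, for both signs and all $(y,t)$ in the domain of $U$,
\[
\pm(y_N-x_N)\ge L+\lambda|y-x|\quad\Longrightarrow\quad U(y,t)\in P^\pm .
\]
We write $x=(x',x_N)$ and $n=N-1$, and we put $Q_r=\{|x'|<r\}\times(-r^2,0]$.

\subsection{Statement of the Liouville type theorems}

\begin{theorem}[Liouville type theorem]\label{th:L}
For every $\gamma\in(0,1)$ there is $\lambda>0$ with the following property. Let $U$ solve \eqref{eq:sys} in $\R^N\times(-\infty,0]$, and suppose that for some $C$
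\[
U(x,t)\in P^\pm\quad\text{whenever}\quad\pm x_N\ge C(1+|x'|+|t|^{1/2})^\gamma .
\]
If, for some $L$, every layer point with $x_1<0$ is $(\lambda,L)$-thin, then $U=\Phi(x_N+a)$ for some $a\in\R$.
\end{theorem}

For standing waves, the theorems of \cite{BH,M} treat layers contained in a slab. Once the layer may be unbounded, some thinness is needed: the Allen--Cahn equation has ancient solutions with three layers at distance of order $\log|t|$; see \cite{DG}. We shall use the following local form of Theorem \ref{th:L}.

\begin{theorem}[local form]\label{th:local}
For every $\gamma\in(0,1)$ there is $\lambda\in(0,1/4)$ with the following property. Let $C>0$ and $L\ge2$, let $R_k\to\infty$ and $\epsilon_k\to0$, and let $e_k$ be unit vectors with $|e_k'|\ge1/2$. Let $U_k$ solve \eqref{eq:sys} for $(x',t)\in Q_{R_k}$, $|x_N|<2R_k$. Suppose that
\begin{enumerate}
\item[(a)] the origin is a layer point, and $U_k\in P^\pm$ for $\pm x_N\ge CR_k^\gamma$;
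\item[(b)] every layer point with $t\le-1$ and $x\cdot e_k\le-\epsilon_k(|x|+|t|^{1/2})$ is $(\lambda,L)$-thin.
\end{enumerate}
Then a subsequence of $U_k$ converges in $C^{2,1}_{loc}(\R^N\times(-\infty,0])$ to $\Phi(x_N+a)$ for some $a$. Moreover the origin is $(\lambda/2,L_0)$-thin for all large $k$.
\end{theorem}

Both theorems come from a mean value inequality, which we also use in Section~\ref{sc:main}. Below, $e^{t\Delta}$ is the heat semigroup of $\R^n$.

\begin{proposition}\label{pr:mv}
There are $\lambda_0,C_0>0$ with the following property. Let $0<\lambda\le\lambda_0$, $\theta\ge2$ and $R\ge\ell\ge\theta/\lambda$. Let $f_0:\R^n\to[-\theta,\theta]$ be $\lambda$-Lipschitz, and put
\[
\mathcal B=[-R,R]^n\times[-\ell,\ell]\times[0,\ell^2],\qquad
E=C_0\big(\lambda^2\theta+\log\theta+\theta e^{-R/\ell}\big).
\]
\begin{enumerate}
\item[(i)] Let $U$ solve \eqref{eq:sys} in $\mathcal B$. Suppose that $U\in P^+$ where $x_N\ge\theta$, and also where $t=0$ and $x_N\ge f_0(x')$. Then $U(0,x_N,\ell^2)$ is strictly in $P^+$ for
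$(e^{\ell^2\Delta}f_0)(0)+E\le x_N\le\ell/2$.
\item[(ii)] Let $A$ be a closed superlevel set of a continuous viscosity solution of the equation in \eqref{eq:levelset}. Suppose that $x_N\ge-\theta$ on $A\cap\mathcal B$, and that $x_N\ge f_0(x')$ on $A\cap\mathcal B\cap\{t=0\}$. Then $x_N\ge(e^{\ell^2\Delta}f_0)(0)-E$ whenever $(0,x_N,\ell^2)\in A\cap\mathcal B$.
\end{enumerate}
\end{proposition}

\section{Proof of the main theorem}\label{sc:main}

Put $U^\ep=(u^\ep,-v^\ep)$, $p^+=(R_1/a_1,0)$, $p^-=(0,-R_2/b_2)$ and $\Phi=(\phi_1,-\phi_2)$. Then $U^\ep$ takes values in $Q$, and in the variables $(x/\ep,t/\ep^2)$ it solves a system \eqref{eq:sys} satisfying (H1) and (H3). By \eqref{eq:strong} the matrices $F'(p^\pm)$ are triangular with negative diagonal, which gives (H2). We take $\mu$ so small that the points of $\Gamma_\ep(t)$ are layer points.

The first lemma follows from the super- and subsolutions of \cite{HKMN}; see \cite[Lemma 3.1]{M}. We write $d(\cdot,t)$ for the signed distance to $\Gamma^s(t)$, positive where $w>s$.

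\begin{lemma}[\cite{HKMN}]\label{lm:short}
Let Assumptions 1 and 2 hold, and let the classical flow of $\Sigma^s$ exist on $[0,T_0]$, $T_0>0$. There is $C_*$ such that, for small $\ep$ and $t_\ep:=C_*\ep^2|\log\ep|\le t\le T_0$, the value $U^\ep(x,t)$ is strictly in $P^\pm$ whenever $\pm d(x,t)\ge C_*\ep$.
\end{lemma}

\begin{lemma}\label{lm:rate}
Let Assumptions 1 and 2 hold and let $T>T_0$. For small $\ep$ and $t_\ep\le t\le T$, we have $U^\ep(x,t)\in P^\pm$ whenever $\pm(w(x,t)-s)\ge3\ep^{1/6}$.
\end{lemma}

The other two lemmas concern only the limit flow. Call a point $(x,t)$ \emph{noncritical} if
\[
\limsup_{y,\tilde y\to x,\ \tau\to t}\frac{|w(y,\tau)-w(\tilde y,\tau)|}{|y-\tilde y|}>0 .
\]
We define $\mathcal S$ as the set of $s\in(-s_0,s_0)$ with the following two properties.
\begin{enumerate}
\item[(G1)] There are $C>0$ and $\alpha\in(0,1]$ such that, for small $\sigma>0$, every point with $|w-s|\le\sigma$ lies within space-time distance $C\sigma^\alpha$ of both $\{w>s\}$ and $\{w<s\}$.
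\item[(G2)] The noncritical points are dense in $\Reg^s$.
\end{enumerate}

\begin{lemma}\label{lm:generic}
For almost every $s$, we have $s\in\mathcal S$, and $\mathcal H^{N-1}\otimes dt$-almost every point of $\Gamma^s$ is noncritical. If $\Sigma$ has positive mean curvature, then $0\in\mathcal S$.
\end{lemma}

\begin{lemma}\label{lm:path}
Let $s$ satisfy {\rm(G1)}, let $(x,t)\in\Gamma^s$ be noncritical, and let $0<t_0<t$. Then $(x,t)$ is regular. Moreover there are continuous paths in $\Reg^s$, along which time is nondecreasing, that start at time $t_0$ and end arbitrarily close to $(x,t)$.
\end{lemma}

These two lemmas give the assertions of Theorem \ref{th:main} on the size of $\mathcal S$ and of $\Sing^s$. It remains to prove (i) and (ii) for $s\in\mathcal S$.

\subsection{Propagation of the single layer}
Fix $s\in\mathcal S$ and put
\[
\beta=\frac\alpha7,\qquad \rho=\ep^{\beta/2},\qquad\gamma=\frac{1-\beta}{1-\beta/2},\qquad L=L_0+2C_* .
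\]
Let $\lambda$ be given by Theorem \ref{th:local}. Near a regular point $d$ is smooth, and we extend $\nu$ as $\nabla d$. By Lemma \ref{lm:rate} and (G1), in a fixed neighborhood of such a point and for small $\ep$,
\begin{equation}\label{eq:slab}
U^\ep\in P^\pm\quad\text{where}\quad\pm d\ge\ep^\beta .
\end{equation}
Call a layer point $(x,t)$ of $U^\ep$ in this neighborhood \emph{good} if $U^\ep(y,t)\in P^\pm$ whenever
\[
|y-x|\le10\rho\quad\text{and}\quad\pm(y-x)\cdot\nu(x,t)\ge L\ep+\tfrac\lambda2|y-x| .
\]

\medskip\noindent
{\bf Claim.} \emph{Let $\ep_k\to0$, and let $(x_k,t_k)$ be layer points of $U^{\ep_k}$ converging to a regular point $P$. Let $e_k$ be unit vectors with $|e_k\cdot\nu(x_k,t_k)|\le1/2$. Suppose that, for some $C$, every layer point $(y,t)$ with}
\begin{equation}\label{eq:half}
\begin{gathered}
|y-x_k|\le3\rho_k,\qquad \ep_k^2\le t_k-t\le\rho_k^2,\\
(y-x_k)\cdot e_k\le-C(|y-x_k|^2+t_k-t)
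\end{gathered}
\end{equation}
\emph{is good. Then $(x_k,t_k)$ is good for large $k$. Moreover, along a subsequence, $U^{\ep_k}(x_k+\ep_ky,t_k+\ep_k^2\tau)$ converges to $\Phi(y\cdot\nu(P)+a)$ in $C^{2,1}_{loc}$ for $\tau\le0$, for some $a$.}
\medskip

To prove this, let $U_k$ be the rescaled solution, rotated so that $\nu(x_k,t_k)$ becomes the $x_N$-direction. Put $R_k=\rho_k/\ep_k$, so that $\ep_k^{\beta-1}=R_k^\gamma$. For $|y-x_k|\le10\rho_k$ and $|t-t_k|\le\rho_k^2$ we have
\begin{equation}\label{eq:taylor}
d(y,t)=(y-x_k)\cdot\nu(x_k,t_k)+O(\ep_k^\beta).
\end{equation}
Hence \eqref{eq:slab} gives hypothesis (a) of Theorem \ref{th:local}. In the same region $\nu$ varies by $o(1)$, so good points are $(\lambda,L)$-thin for $U_k$. Thus \eqref{eq:half} gives hypothesis (b) with $\epsilon_k=O(\rho_k)$. The theorem yields the convergence. It also yields the condition defining goodness at the points $y$ of the cylinder where it is applied. At the remaining points $|y-x_k|\ge\rho_k$, and there the condition follows from \eqref{eq:slab} and \eqref{eq:taylor}. This proves the Claim.

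\medskip
Let $\mathcal V$ be the set of regular points that have a neighborhood in which, for all small $\ep$, every layer point is good. It is open in $\Reg^s$. By Lemma \ref{lm:short} it contains all points of $\Gamma^s$ with $0<t<T_0$. We show that
\begin{equation}\label{eq:V}
\mathcal V=\Reg^s .
\end{equation}

Each regular point has a box-shaped neighborhood $\mathcal N$ in which $\Gamma^s$ is a smooth graph $x_N=f(x',t)$ with $|\nabla f|<1/2$. We first prove that, for $P_i=(x^i,t^i)\in\mathcal N\cap\Gamma^s$,
\begin{equation}\label{eq:spread}
P_1\in\mathcal V,\quad t^1\le t^2\quad\Longrightarrow\quad P_2\in\mathcal V .
\end{equation}
Since $\mathcal V$ is open, we may assume $t^1<t^2$. Let $c(t)\in\R^n$ be the affine function with $c(t^i)=(x^i)'$. For small $b>0$ consider the tube
\[
\mathcal T=\{(x,t)\in\mathcal N\mid|x'-c(t)|\le b,\ t^1-b\le t\le t^2+b\}.
\]
If $b$ and then $\ep$ are small, all layer points of $\mathcal T$ with $t\le t^1$ are good. Suppose that, along a sequence $\ep_k\to0$, the tube contains layer points that are not good. Choose one of them, $(x_k,t_k)$, whose time exceeds the infimum of such times by less than $\ep_k^2$. By \eqref{eq:slab} a subsequence converges to a regular point. Let $e_k$ be the horizontal unit vector in the direction of $x_k'-c(t_k)$, or any horizontal unit vector if this difference is zero. For a large $C$, depending on $b$ and $c$, the set \eqref{eq:half} lies in $\mathcal T$. Its layer points are good by the choice of $t_k$. The Claim now shows that $(x_k,t_k)$ is good, a contradiction. This proves \eqref{eq:spread}.

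Let $P$ be a regular point with time at least $T_0$, and let $\mathcal N$ be its neighborhood. By (G2), $\mathcal N\cap\Gamma^s$ contains a noncritical point that is earlier than $P$ and later than $T_0/2$. Lemma \ref{lm:path} gives a path in $\Reg^s$, monotone in time, from time $T_0/2$ to a point of $\mathcal N$ earlier than $P$. The path starts in $\mathcal V$. Divide it into finitely many arcs, each contained in one of the box-shaped neighborhoods. By \eqref{eq:spread} it ends in $\mathcal V$, and one more application gives $P\in\mathcal V$. This proves \eqref{eq:V}.

\subsection{Proof of statements (i) and (ii)}
By \eqref{eq:V}, the Claim applies to every sequence of layer points that converges to a regular point.

For (i), let $\ep_k\to0$ and $(x_k,t_k)\in K$. Along a subsequence, $(x_k,t_k)\to P\in K$, and $U^{\ep_k}(x_k+\ep_ky,t_k+\ep_k^2\tau)$ converges in $C^{2,1}_{loc}$ to an entire solution $U$ of \eqref{eq:sys}.

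Suppose that $U$ has a layer point with $\tau\le0$. Then $P\in\Gamma^s$ by Lemma \ref{lm:rate}, so $P$ is regular. By the Claim and forward uniqueness, $U=\Phi(y\cdot\nu(P)+a)$. The wave crosses $S$ only at $0$, and transversally, so $d^{\ep_k}(x_k,t_k)/\ep_k\to a$.

Otherwise $U$ takes values in a single phase $P^\pm$ for $\tau\le0$. Then $U\equiv p^\pm$ by Lemma \ref{lm:slab} below, and $d^{\ep_k}(x_k,t_k)/\ep_k\to\pm\infty$. In both cases $U^{\ep_k}-\Phi(d^{\ep_k}/\ep_k)$ tends to $0$ at $(x_k,t_k)$. This proves (i).

For (ii), consider the normal segments to $\Gamma^s(t)$, of a fixed small length, near a regular point. By \eqref{eq:slab} each of them meets $\Gamma_\ep(t)$, and only where $|d|<\ep^\beta$. The intersection points are good, so two of them on the same segment are at most $2L\ep$ apart. The $C^1$ convergence in the Claim shows that, for small $\ep$, there is exactly one. It also shows that the crossing is transversal and that the normal of $\Gamma_\ep(t)$ tends to $\nu$ uniformly. The implicit function theorem gives (ii). \qed

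\begin{remark}\label{rm:general}
The system and the initial data enter only through (H1)--(H3) and the conclusion of Lemma \ref{lm:short}. Theorem \ref{th:main} therefore holds for any system with these properties, with $S$ replaced by $\{U_1=\Phi_1(0)\}$. For the Allen--Cahn equation the conclusion of Lemma \ref{lm:short} is proved in \cite{AHM}.
\end{remark}

\subsection{Proof of Lemma \ref{lm:rate}}
We treat $P^+$; the other case is the same with $-w$ in place of $w$. Put
\[
A(t)=\{w(\cdot,t)\ge s+3\ep^{1/6}\},\qquad\eta(t)=\ep^{1/6}(2-t/T).
\]
We use repeatedly the comparison with shrinking spheres: if $A(t)$ misses a ball of radius $r$, then $A(t+\tau)$ misses the concentric ball of radius $(r^2-2n\tau)^{1/2}$.

We prove that $U^\ep(x,t)$ is strictly in $P^+$ whenever $\dist(x,A(t))\le\eta(t)$. This holds for $t_\ep\le t\le T_0$, by Lemma \ref{lm:short} and $|\nabla w|\le1$. Suppose that it fails for the first time at $(x_0,t_0)$, so that $U^\ep_i=p_i^+-\mu^2\zeta_i^+$ there for some $i$. Then $F_i(U^\ep)>0$ near $(x_0,t_0)$. If $\dist(x_0,A(t_0))<\eta(t_0)$, comparison with spheres shows that $U_i^\ep$ attains its minimum over a backward neighborhood at $(x_0,t_0)$. This contradicts the strong maximum principle, or Hopf's lemma if $x_0\in\partial\Omega$. Hence the distance equals $\eta(t_0)$, and $x_0$ lies in a fixed compact subset of $\Omega$.

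Pass to the variables $(x/\ep,t/\ep^2)$, measure $\eta$ in the new units, and write $U$ for the solution. Put
\[
\ell=\ep^{-3/5},\qquad R=\ell|\log\ep| .
\]
Choose coordinates in which $(x_0,t_0)=(0,\ell^2)$ and a nearest point of $A(\ell^2)$ is $y_0=(0,\eta_1)$. Here $\eta_1=\eta(\ell^2)$, and we put $\eta_0=\eta(0)$. Both are comparable to $\ep^{-5/6}$, and
\begin{equation}\label{eq:drop}
\eta_0-\eta_1=\ep^{-1/30}/T .
\end{equation}

For $0\le t\le\ell^2$ the set $A(t)$ meets the ball of center $y_0/2$ and radius $\eta_1/2+C\ell^2/\eta_1$, since otherwise $y_0\notin A(\ell^2)$. So $U(\cdot,t)\in P^+$ in the concentric ball of radius $\eta_1/2-C\ell^2/\eta_1$. In the box $\mathcal B$ of Proposition \ref{pr:mv} we therefore have $U\in P^+$ for
\[
x_N\ge\theta_0:=CR^2/\eta_1\approx\ep^{-11/30}|\log\ep|^2 .
\]
We shall apply the proposition with $\theta$ a fixed multiple of $\theta_0$ and with $\lambda=\theta/\ell$. Then $\lambda$, $\lambda^2\theta$ and $\theta e^{-R/\ell}$ all tend to $0$, so that $E=O(|\log\ep|)$.

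There is a point $x^1\in[-R,R]^n\times[-\theta_0,\theta_0]$ with $U(x^1,0)\notin P^+$. Otherwise part (i) with $f_0=-\theta_0$ would put $U(0,\ell^2)$ strictly in $P^+$. The set $A(0)$ misses the ball $B_{\eta_0}(x^1)$. Let $\tilde A$ be the translate of $A$ downward by $\eta_0$. Comparison with spheres gives $x_N\ge-\theta$ on $\tilde A\cap\mathcal B$, where $\theta=C\theta_0$.

Let $Z$ be the set of $x\in[-R,R]^n\times[-\theta,\theta]$ with $U(x,0)\notin P^+$, and define
\[
f_0(\xi)=\max\Big\{-\theta,\ \sup_{x\in Z}\big(x_N-\lambda|\xi-x'|\big)\Big\}.
\]
Let $x\in Z$ and $(y,0)\in\tilde A\cap\mathcal B$. The distance from $x$ to $(y',y_N+\eta_0)$ is at least $\eta_0$, and $R/\eta_0=o(\lambda)$. Hence
\[
y_N-x_N\ge-|y'-x'|^2/\eta_0\ge-\lambda|y'-x'| .
\]
It follows that $y_N\ge f_0(y')$. Both parts of Proposition \ref{pr:mv} now apply with this $f_0$. Part (i) gives $(e^{\ell^2\Delta}f_0)(0)>-E$, because $U(0,\ell^2)$ is not strictly in $P^+$. Part (ii) gives $\eta_1-\eta_0\ge(e^{\ell^2\Delta}f_0)(0)-E$. Thus $\eta_0-\eta_1\le2E$, which contradicts \eqref{eq:drop}. \qed

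\subsection{Proof of Lemmas \ref{lm:generic} and \ref{lm:path}}

\begin{proof}[Proof of Lemma \ref{lm:generic}]
Let $w$ be constant outside $\Omega\times[0,T]$, and let $d_a$ be the space-time distance to $\{w\ge a\}$. The function $a\mapsto\int_{\Omega\times[0,T]}d_a$ is monotone, hence differentiable at almost every $s$. For such $s$, the nonnegative $2$-Lipschitz function $d_{s+\sigma}-d_{s-\sigma}$ has integral $O(\sigma)$. Its supremum is therefore $O(\sigma^{1/(N+2)})$. The same argument applies to the sets $\{w\le a\}$, and (G1) follows.

Let $\mathcal C$ be the set of points that are not noncritical. By the coarea formula,
\[
\iint\mathcal H^{N-1}\big(\{x\in\Gamma^s(t)\mid(x,t)\in\mathcal C\}\big)\,dt\,ds\le\iint_{\mathcal C}|\nabla w|\,dx\,dt=0 .
\]
So $\mathcal C\cap\Gamma^s$ is null for almost every $s$, which implies (G2).

Now let $\Sigma$ have positive mean curvature. The nearby parallel hypersurfaces move smoothly inward for a short time. Hence there is $c>0$ such that, for small $|a|$ and $\tau\ge0$, the inclusion
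\[
\{w(\cdot,t+\tau)\ge a\}\subset\{w(\cdot,t)\ge a+c\tau\}
\]
holds at $t=0$. By the comparison principle it holds for all $t\ge0$. Let $|w(x,t)|\le\sigma$ and $\tau=2\sigma/c$. Then $w(x,t+\tau)<0$, and $w(x,t-\tau)>0$ if $t\ge\tau$. If $t<\tau$, then $|d_\Sigma(x)|\le C\sigma$. This gives (G1) for $s=0$ with $\alpha=1$. At a regular point $(x,t)$ we have $w(x,t-\tau)\ge c\tau$, while $\dist(x,\Gamma^0(t-\tau))=O(\tau)$. So every regular point is noncritical.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:path}]
For $0<\delta<1$ let $M^\delta_t\subset\R^{N+1}$ be the mean curvature flow of the graph of $w_0/\delta$. It is the graph of a smooth function $w^\delta(\cdot,t)/\delta$ with $|\nabla w^\delta|\le1$, and $w^\delta\to w$ locally uniformly \cite{ES}. For fixed $\delta$ it is smoothly asymptotic to a horizontal hyperplane at spatial infinity, locally uniformly in time. By the coarea formula, $\mathcal H^N(M_0^\delta\cap B_r)\le Cr^N$ for all balls, with $C$ independent of $\delta$. Huisken's monotonicity formula \cite{H} extends this bound to all $t$.

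Let $\mathbf n$ be the upward unit normal, and define on $M^\delta_t$
\[
J=\frac{\mathbf n_{N+1}}\delta=\frac1{\sqrt{\delta^2+|\nabla w^\delta|^2}},\qquad
\mathcal K(X,t)=\sup_{Y\in M_t^\delta\setminus\{X\}}\frac{2|(Y-X)\cdot\mathbf n(X,t)|}{|Y-X|^2}.
\]
Thus $M_t^\delta$ misses the two open balls of radius $1/\mathcal K$ tangent to it at $X$, and $\mathcal K$ bounds the principal curvatures. The function $J$ is a positive solution of
\begin{equation}\label{eq:jacobi}
(\partial_t-\Delta_{M})J=|\mathrm{II}|^2J ,
\end{equation}
where $\mathrm{II}$ is the second fundamental form. We also use the identity $(\partial_t-\Delta_M)|X-X_0|^2=-2N$.

By \cite{ALM}, applied with both orientations, $\mathcal K$ is a viscosity subsolution of \eqref{eq:jacobi}. The computation there is made at a pair of points realizing the supremum, and it needs no sign of the mean curvature. It applies here because the quotient tends to $0$ as $X$ or $Y$ tends to infinity. At $t=0$, Taylor's formula gives $\mathcal K\le C_1J$ with $C_1=\sup|D^2w_0|$. The maximum principle then gives
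\begin{equation}\label{eq:andrews}
\mathcal K\le C_1J\qquad\text{for all }t\ge0 .
\end{equation}

\emph{Step 1: a curvature estimate.} For $P=(X,t)$ on the flow, with $t>0$, let $r(P)$ be the supremum of the numbers $r\le\sqrt t$ such that $\mathcal K\le1/r$ on $M^\delta_\tau\cap B_r(X)$ for $|\tau-t|\le r^2$. We show that
\begin{equation}\label{eq:scale}
r(P)\ge c\,l(P),\qquad l(P):=\min\{\sqrt t,1/J(P)\},
\end{equation}
with $c>0$ independent of $\delta$.

For each $\delta$ the number $c_\delta=\inf r/l$ is positive, since $\mathcal K\le C_1/\delta$. Suppose $c_\delta\to0$ along a sequence, and choose $P$ with $r(P)\le2c_\delta l(P)$. Translate $P$ to the origin and rescale parabolically so that $r(P)=1$, treating $1/J$ as a length. Then $l(P)\to\infty$. The function
\[
J+\frac{J(P)}{4N}\big(|X|^2+2N(t+2)\big)
\]
is a supersolution of the heat equation on the flow, and it equals $2J(P)$ at $P$. By the minimum principle there is a point $P'=(X',-2)$ with $|X'|^2\le8N$ and $J(P')\le2J(P)$. Hence $l(P')\ge l(P)/2$, and $r(P')\ge c_\delta l(P')\ge1/4$.

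By \eqref{eq:andrews}, the two tangent balls at $P'$ have radii tending to infinity. Comparison with spheres shows that, along a subsequence, the flows approach a hyperplane $\Pi$, locally uniformly for $t\ge-2$. A further subsequence converges to an integral Brakke flow supported in $\Pi$; see \cite{I2}. For almost every $t>-2$ the multiplicity of the limit is constant on $\Pi$, by the perpendicularity of the mean curvature \cite{B} and the constancy theorem. Since $r(P')\ge1/4$, the flows have only one sheet near $X'$ for $-2<t<-2+1/16$. So the multiplicity is at most one at some time $t_1$ in this interval.

Apply the monotonicity formula from time $t_1$. The Gaussian density ratios centered in a compact subset of $\{t>t_1\}$ are then at most $1+o(1)$. By White's local regularity theorem \cite{W}, the flows converge smoothly there, with one sheet. Hence $\mathcal K\to0$ locally uniformly in $\{t>t_1\}$. This contradicts $r(P)=1$ and proves \eqref{eq:scale}.

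\emph{Step 2: regularity.} Suppose that
\begin{equation}\label{eq:seq}
\begin{gathered}
\delta_k\to0,\qquad(x_k,t_k)\to(x,t)\in\Gamma^s,\qquad t>0,\\
\inf_k|\nabla w^{\delta_k}(x_k,t_k)|>0 .
\end{gathered}
\end{equation}
At the corresponding points $P_k=(X_k,t_k)$ of the flows, $J$ is bounded. So $r(P_k)$ is bounded below, and the tangent planes become vertical. Pass to a subsequence and rotate $\R^N$. In a fixed space-time neighborhood of $P_k$, the flow is then a single graph in the $x_N$-direction, with uniform bounds on all derivatives.

Slice this graph at the height of $X_k$. We find that, near $(x,t)$, the function $w^{\delta_k}(y,\tau)-w^{\delta_k}(x_k,t_k)$ has the sign of $y_N-f_k(y',\tau)$, where $f_k\to f$ smoothly. Therefore $w\ge s$ above the graph of $f$, and $w\le s$ below it. By (G1), each point of $\Gamma^s$ is a limit of points of $\{w>s\}$ and of points of $\{w<s\}$. So both inequalities are strict, and $(x,t)$ is regular.

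By the mean value theorem and the convergence $w^\delta\to w$, every noncritical point of $\Gamma^s$ with $t>0$ admits a sequence \eqref{eq:seq}.

\emph{Step 3: paths.} Take such a sequence. On the $k$th flow,
\[
\Xi=J+|X-X_k|^2+(2N+1)t
\]
is a strict supersolution of the heat equation, and $\Xi(P_k)<\Lambda$ with $\Lambda$ independent of $k$. Let $\mathcal W$ be the set of points from which $P_k$ can be reached by a path in $\{\Xi<\Lambda\}$ with nondecreasing time. The function $\Xi$ attains its minimum over the compact set $\overline{\mathcal W}$ at some point $P_*$, and $\Xi(P_*)<\Lambda$. All points of the flow near $P_*$ at strictly earlier times belong to $\mathcal W$. A strict supersolution has no backward local minimum, so $P_*$ lies at time $0$. Hence there is a path in $\{\Xi<\Lambda\}$, with nondecreasing time, from time $t_0$ to $P_k$.

Along these paths $J$ and $|X-X_k|$ are bounded. In particular $w^{\delta_k}\to s$ uniformly on them. Project the paths to $\R^N\times\R$. Every limit point of the projections satisfies \eqref{eq:seq}, so these limit points form a compact subset of $\Reg^s$. For large $k$ we may thus compose the $k$th path with the nearest point projection onto $\Gamma^s(\tau)$ at each time $\tau$. This gives the required paths.
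\end{proof}

\section{Proof of the Liouville type theorems}\label{sc:proofL}

\subsection{Proof of Proposition \ref{pr:mv}}\label{ss:mv}
The subsolution below combines the device of Fife and McLeod \cite{FM}, the graphical ansatz of Matano and Nara \cite{MN}, and the corrector \eqref{eq:corrector}, which is needed because the diffusion rates differ. We choose $\mu$ first and $\lambda_0$ last. Note that $\ell\ge2/\lambda_0$ is then as large as we please. Constants $C$ are independent of $\mu$, while $C_\mu$ may depend on it.

Let $\psi\gg0$ be smooth, with $\psi(z)=\zeta^\pm$ for $\pm z\ge1$. By (H2) and (H3) there are $c_0,K,M>0$ such that, in each component,
\begin{equation}\label{eq:psi}
\mathcal L\psi\le-2c_0+K\,\mathbf 1_{\{|z|\le M\}}\Phi' .
\end{equation}

\emph{Step 1: a caloric graph.} Put $\tau=t+\mu^{-2}$ and
\[
f^\pm=e^{\tau\Delta}f_0\pm6\theta e^{t/\ell^2-R/\ell}\sum_{j=1}^n\cosh\frac{x_j}\ell .
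\]
These functions solve the heat equation. We have $\pm f^\pm\ge2\theta$ on the lateral sides of $\mathcal B$, and $\pm(f^\pm-f_0)\ge-1$ at $t=0$. Define
\[
p(t)=(\lambda^{-2}+\tau\theta^{-2})^{-1/2},\qquad b(t)=p^3\tau^{-1/2}+p\tau^{-1}.
\]
The function $p$ is comparable to $\min\{\lambda,\theta\tau^{-1/2}\}$. In $\mathcal B$ we therefore have
\begin{equation}\label{eq:fbounds}
|D^kf^\pm|\le Cp\,\tau^{(1-k)/2}\quad(1\le k\le4),\qquad
\int_0^\infty b\,dt\le C(\lambda^2\theta+\log\theta).
\end{equation}
Also $|b'|\le\mu b$, and $c\ell^{-3}\le b\le\mu^3/10$ for $t\le\ell^2$.

The graphical mean curvature operator differs from $\Delta f^-$ by at most $|\nabla f^-|^2|D^2f^-|\le Cb$. Hence $f^--2-2C\int_0^tb$ is a strict subsolution of graphical mean curvature flow. Its graph lies strictly below $A$ at $t=0$ and on the lateral sides, so it remains below $A$. This proves (ii).

\emph{Step 2: the subsolution.} Let $q=b/\mu+q_1+q_2$, where
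\[
q_1=2\mu^2\Big(e^{-\mu t}+2e^{-\mu R}\sum_{j=1}^n\cosh\mu x_j\Big),\qquad q_2=2\mu^2e^{\mu(x_N-\ell)} .
\]
Then $q\le C\mu^2$ and $|q_t|+|\nabla q|+|\Delta q|\le C\mu q$. Moreover $q\ge2\mu^2$ at $t=0$, on the lateral sides, and on the side $x_N=\ell$. With a constant $C_2=C_2(\mu)$ to be chosen, put
\[
g=f^++\frac{2K}\mu\int_0^tb-2K\Big(\mu e^{-\mu t}+2e^{-\mu R}\sum_{j=1}^n\cosh\mu x_j\Big)+C_2 .
\]
Then $g_t-\Delta g=K(2b/\mu+q_1)$ and $|g|\le C_\mu\theta\le\ell/4$. Define
\[
W=\Phi(z)+(\Delta g)\,\Theta(z)-q\,\psi(z),\qquad z=\frac{x_N-g}{\sqrt{1+|\nabla g|^2}} .
\]

Let $\kappa=|D^2g|+|g_t|$ and
\[
\mathcal E=|\nabla g|^2\kappa+\kappa^2+|D^3g|+|D^4g|+|\nabla g_t|+|D^2g_t| .
\]
By \eqref{eq:fbounds}, $|\nabla g|\le C(p+q/\mu)$ and $\kappa\le C(p\tau^{-1/2}+q)$. The last four terms of $\mathcal E$ are at most $C(p\tau^{-1}+\mu q)$. Since $p\le\mu$ and $q\le C\mu^2$, we obtain
\[
\mathcal E\le C(b+\mu q)\le C\mu q .
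\]
Direct differentiation gives
\[
\big||\nabla z|^2-1\big|+|\Delta z+\Delta g|+|z_t+g_t|\le C(1+z^2)\,\mathcal E .
\]
These errors are multiplied only by functions of $z$ that decay exponentially. Using (H3) and \eqref{eq:corrector}, we find
\begin{align*}
W_t-D\Delta W-F(W)&=-g_t\Phi'+(\Delta g)(D\Phi'-\mathcal L\Theta)+q\mathcal L\psi+O(\mu q)\\
&=-(g_t-\Delta g)\Phi'+q\mathcal L\psi+O(\mu q).
\end{align*}
Where $|z|\le M$ we have $x_N\le\ell/2$, so $q_2\le b/\mu$ and $g_t-\Delta g\ge Kq$. Elsewhere $g_t-\Delta g\ge0$. For small $\mu$, \eqref{eq:psi} therefore gives
\begin{equation}\label{eq:sub}
W_t-D\Delta W-F(W)\le-c_0q\quad\text{in each component.}
\end{equation}

\emph{Step 3: comparison.} We check that $W\ll U$ on the parabolic boundary of $\mathcal B$. On the side $x_N=-\ell$ we have $W\le p^-+Ce^{-c\ell}-b\zeta^-/\mu\ll p^-$.

On the rest of the boundary, $q\ge2\mu^2$ and $|\Delta g|\le Cq$. Choose $M_1\ge1$, independent of $\mu$, so that $|\Delta g|\,|\Theta_i(z)|\le q\zeta_i^+/4$ there for $z\ge M_1$. For $z\le M_1$ we have $W\le\Phi(M_1)+C\mu^2$. In both cases $W\ll p^+-\mu^2\zeta^+$, so $W\ll U$ at the points where $U\in P^+$. At the other points $x_N\le f^++1$. There $z$ is very negative if $C_2$ is large, and $W\ll p^-$.

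Suppose that $W\ll U$ fails for the first time at some point, with $W_i=U_i$. Let $\tilde W$ be the componentwise maximum of $W$ and $p^-$. Then $p^-\le\tilde W\le U$, $\tilde W_i=W_i$ and $|\tilde W-W|\le C(\kappa+q)$. By (H1) and Taylor's formula at $\tilde W$,
\[
F_i(U)\ge F_i(\tilde W)\ge F_i(W)-C(\kappa+q)^2\ge F_i(W)-C\mu q .
\]
With \eqref{eq:sub} this gives $(\partial_t-D_i\Delta)(U_i-W_i)>0$, which is impossible at a first zero. Hence $W\ll U$ in $\mathcal B$.

Finally, let $x'=0$, $t=\ell^2$ and $x_N\le\ell/2$. Then $q\le\mu^2/2$, so $W\gg p^+-\mu^2\zeta^+$ as soon as $x_N\ge g+C_\mu$. By \eqref{eq:fbounds}, $g+C_\mu\le(e^{\ell^2\Delta}f_0)(0)+E$ at this point if $C_0$ is large. This proves (i). \qed

\subsection{Decay of the oscillation}
Let $U$ solve \eqref{eq:sys} for $(x',t)\in Q_R$, $|x_N|<2R$. Suppose that the origin is a layer point and that $U\in P^\pm$ for $\pm x_N\ge R$. Define
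\begin{gather*}
h^+(x',t)=\sup\{x_N\mid U\notin P^+\},\qquad h^-(x',t)=\inf\{x_N\mid U\notin P^-\},\\
\omega(r)=\sup_{Q_r}h^+-\inf_{Q_r}h^-\qquad(0<r\le R).
\end{gather*}
Every vertical line contains a layer point, so $h^-\le h^+$. Also $|h^\pm|\le\omega(r)$ in $Q_r$. The next lemma is proved by a compactness argument of the kind used by Savin \cite{S}.

\begin{lemma}\label{lm:osc}
For every $\gamma_1\in(0,1)$ there are $\sigma,\lambda\in(0,1/4)$ with the following property. Let $L\ge2$ and $\omega(r)\le\lambda^2r$. Suppose that all layer points over $Q_r$ with $x_1\le-\lambda r$ and $t\le-\lambda r^2$ are $(\lambda,L)$-thin. Then
\[
\omega(\sigma r)\le\sigma^{\gamma_1}\omega(r)+L/\lambda .
\]
\end{lemma}

\begin{proof}
The number $\sigma$ is fixed at the end and depends only on $\gamma_1$ and $N$. Suppose the lemma fails along a sequence with $\lambda\to0$; we omit the index. Put $\theta=\omega(r)$. Then $\theta>L/\lambda$, so $\theta\to\infty$ and $L/\theta\to0$. Also $\theta/(\lambda r)\to0$. For $x'\in\R^n$ define
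\begin{align*}
H^+(x',t)&=\max\Big\{-\theta,\ \sup_{|y'|<r}\big(h^+(y',t)-2\lambda|x'-y'|\big)\Big\},\\
H^-(x',t)&=\min\Big\{\theta,\ \inf_{|y'|<r}\big(h^-(y',t)+2\lambda|x'-y'|\big)\Big\}.
\end{align*}
These functions are $2\lambda$-Lipschitz in $x'$ and bounded by $\theta$. If a thin point lies over $(x',t)\in Q_r$, then $H^+-H^-\le4L$ at $(x',t)$.

Rescale $(x',t)$ so that $r=1$, and divide $h^\pm$ and $H^\pm$ by $\theta$. Let $\overline H$ be the upper half-relaxed limit of $H^+$, and $\underline H$ the lower half-relaxed limit of $H^-$. Since $\theta/(\lambda r)\to0$, they agree in $Q_1$ with the corresponding limits of $h^+$ and $h^-$.

Let $(x',t)\in Q_{1/2}$, let $\tau>0$ be small, and let $P\to(x',t)$ along the sequence. Apply Proposition \ref{pr:mv}(i) and its counterpart for $P^-$. We use a box centered over $P$, of fixed rescaled width, starting at time $t-\tau$, and we take $f_0=H^\pm(\cdot,t-\tau)$. This gives
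\begin{equation}\label{eq:mvk}
\pm h^\pm(P)\le\pm\big(e^{\tau\Delta}H^\pm(\cdot,t-\tau)\big)(x')+Ce^{-c/\sqrt\tau}+o(1).
\end{equation}
By Fatou's lemma,
\[
\overline H(x',t)\le\big(e^{\tau\Delta}\overline H(\cdot,t-\tau)\big)(x')+o(\tau)\quad\text{as }\tau\to0 .
\]
So $\overline H$ is a viscosity subsolution of the heat equation in $Q_{1/2}$, up to and including $t=0$. Likewise $\underline H$ is a supersolution, and $\overline H-\underline H$ is a nonnegative subsolution.

Now let $x_1<0$, and add the two inequalities \eqref{eq:mvk}, each with its own sequence $P$. Near $x'$ we have $H^+-H^-\le4L/\theta\to0$ at time $t-\tau$. Passing to the limit, and then letting $\tau\to0$, we obtain $\overline H=\underline H$ in $Q_{1/2}\cap\{x_1<0\}$. The boundary gradient estimate for the heat equation yields
\[
\overline H-\underline H\le C\max\{x_1,0\}\quad\text{in }\overline{Q_{1/4}} .
\]

For $\varrho\le1/4$ let $O(\varrho)=\max\overline H-\min\underline H$, both taken over $\overline{Q_\varrho}$. On the parabolic boundary of $Q_\varrho$, insert a continuous function between the upper semicontinuous function $\overline H$ and the lower semicontinuous function $\underline H+C\varrho$. Its caloric extension lies between them throughout $Q_\varrho$. The interior estimates for this extension give
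\[
O(\vartheta\varrho)\le C\vartheta\,O(\varrho)+C\varrho\qquad(0<\vartheta\le1/2).
\]
By iteration, $O(\varrho)\le C_3\varrho^{(1+\gamma_1)/2}$ with $C_3=C_3(\gamma_1,N)$. Fix $\sigma$ so that $C_3\sigma^{(1+\gamma_1)/2}<\sigma^{\gamma_1}$. Then $\limsup\omega(\sigma r)/\theta\le O(\sigma)<\sigma^{\gamma_1}$, a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{th:L} and \ref{th:local}}
The following lemma is essentially the Liouville type theorem of \cite{BH,M}. We include its proof by the sliding method, because (H2) is weaker than the eigenvector condition in \cite{M}.

\begin{lemma}\label{lm:slab}
Let $U$ solve \eqref{eq:sys} in $\R^N\times(-\infty,0]$. If $U$ takes values in a single phase $P^\pm$, then $U\equiv p^\pm$. If, for some $A>0$ and both signs, $U\in P^\pm$ where $\pm x_N\ge A$, then $U=\Phi(x_N+a)$ for some $a$.
\end{lemma}

\begin{proof}
Let $U,V$ be ancient solutions, and let $G$ be a half-space or $\R^N$. Suppose that $V\in P^+$ in $G$ and $V\ge U$ on $\partial G$, at all times. For small $c>0$, the componentwise minimum of $V+\mu^2e^{-c(t-t_0)}\zeta^+$ and $p^+$ is a supersolution in $G$ for $t\ge t_0$. This follows from (H1) and from $F'\zeta^+\ll0$ on $P^+$. The supersolution equals $p^+$ at $t=t_0$. Letting $t_0\to-\infty$, we obtain $V\ge U$ in $G$. The same conclusion holds if we assume $U\in P^-$ instead of $V\in P^+$. Taking $G=\R^N$ proves the first assertion.

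Now let both $U$ and $V$ lie in $P^\pm$ for $\pm x_N\ge A$, and put $V^a=V(x',x_N+a,t)$. The comparison above, applied on both sides of $\{x_N=-A\}$, gives $V^a\ge U$ for $a\ge2A$. Let $a_*$ be the least number such that $V^a\ge U$ for all $a\ge a_*$. Clearly $a_*\ge-2A$. If every component of $V^{a_*}-U$ had a positive infimum on $\{|x_N|\le3A+1\}$, uniform continuity and the comparison above would let us decrease $a_*$. So, after translating in $(x',t)$ and passing to limits $U_\infty$ and $V_\infty$, some component of $V_\infty^{a_*}-U_\infty\ge0$ vanishes at a point with $t=0$. By the strong maximum principle, this component vanishes for all $t\le0$.

Take $V=U(x'+\xi,x_N,t-\tau)$ with $\tau\ge0$. Then a component of $U_\infty$ is invariant under translation by $(\xi,a_*,-\tau)$. Its values for $x_N\ge A$ differ from its values for $x_N\le-A$, so $a_*=0$ and $V\ge U$. Exchanging $U$ and $V$ gives $V=U$. Thus $U$ depends only on $x_N$. Finally take $V=\Phi(x_N)$. Then $\Phi(\cdot+a_*)\ge U$, with equality in one component. Irreducibility gives equality in all components.
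\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
Take $\sigma$ and $\lambda$ from Lemma \ref{lm:osc} with $\gamma_1=(1+\gamma)/2$. Rotate the variables $x'$ so that $e_k'$ points in the $x_1$-direction. Put $C_4=L/(\lambda(1-\sigma^{\gamma_1}))$, and choose $r_*$ so that
\[
r^{\gamma_1}+C_4\le\lambda^2r\quad\text{and}\quad\lambda r^2\ge1\qquad\text{for }r\ge r_* .
\]

Let $r_*\le r\le R_k$ and $\omega(r)\le\lambda^2r$. A layer point over $Q_r$ with $x_1\le-\lambda r$ satisfies $x\cdot e_k\le-\lambda r/2+\lambda^2r\le-\lambda r/4$. For large $k$, hypothesis (b) thus allows us to apply Lemma \ref{lm:osc} at every such $r$. Start from $\omega(R_k)\le2CR_k^\gamma$. By induction over the radii $r=\sigma^jR_k\ge r_*$, we get
\[
\omega(r)\le2CR_k^{\gamma-\gamma_1}r^{\gamma_1}+C_4\le\lambda^2r .
\]
Since $\omega$ is monotone,
\begin{equation}\label{eq:omega}
\omega(r)\le C_4+o(1)\,r^{\gamma_1}\quad\text{as }k\to\infty,\text{ uniformly for }r_*\le r\le R_k .
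\end{equation}
Every subsequential limit of $U_k$ therefore lies in $P^\pm$ for $\pm x_N\ge C_4+1$. By Lemma \ref{lm:slab} it equals $\Phi(x_N+a)$ for some $a$.

It remains to show that the origin is $(\lambda/2,L_0)$-thin. Let $U_k(y,0)\notin P^+$. If $|y'|\ge r_*$, then \eqref{eq:omega} gives $y_N\le\lambda^2|y'|\le\lambda|y|/2$. If $|y'|<r_*$, then $y_N\le C_4+1$. Since the origin is a layer point, the convergence to the wave gives $y_N<L_0$ for large $k$. The argument for $P^-$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:L}]
After a translation in $x_N$, the origin is a layer point. Apply Theorem \ref{th:local} with $U_k=U$, $R_k=k$, $\epsilon_k=1/k$ and $e_k=(1,0,\dots,0)$.
\end{proof}

\end{document}
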